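# Antiferromagnetic topological insulators from three standing waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two-state fermions form a three-dimensional antiferromagnetic topological insulator in an optical lattice made of three spin-dependent standing waves and nothing else. The lattice of Essin and Gurarie uses seven waves, and three is the smallest number that can produce an insulator. With three waves, the optical phases merely displace the lattice and need no mutual locking. We prove that the continuum Hamiltonian is gapped when the lattice is deep and its wave vectors are nearly coplanar, and we derive its tight-binding model. We also prove that the density alone fixes the axion angle in this lattice: any band insulator with half an atom per well is topological, whatever the depth and geometry.

## I. Introduction

Optical lattices allow a band structure to be designed. The difficulty of a design grows with the number of internal states it couples, the number of standing waves it superposes, and the number of optical phases it must hold fixed.

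These demands are especially severe for three-dimensional topological insulators (TIs). Existing schemes use four internal states [1,2], or three states with laser-assisted tunneling in a tilted lattice [3]; see Ref. [4] for a review of topological bands for atoms.

Essin and Gurarie [5] reduced the number of states to two by aiming at the antiferromagnetic topological insulator (AFTI) of Ref. [6], in which time reversal is a symmetry only when combined with a translation. Their potential has three scalar and four Zeeman standing waves. A translation absorbs three of the seven phases, and the other four must be stabilized. They obtained the continuum gap from a computed band structure. We know of no static two-state scheme with fewer waves.

We propose a lattice with three Zeeman waves and no scalar lattice, and prove that it realizes an AFTI. It attains the minimum number of states and of waves simultaneously, and it has no relative phase to stabilize. We further show that its symmetries determine the topological invariant from the filling, so that at other depths and geometries only the presence of a gap needs to be checked.

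Several ingredients come from earlier work. Our lattice is obtained by tilting the wave vectors of Cooper's two-dimensional triangular flux lattice [7] out of their plane. Its layers have the tight-binding model of Refs. [7,8], and alternating Chern layers are a known route to the AFTI [6]. The same spin texture on a cubic lattice was found to give a semimetal [9]. The insensitivity of minimal lattices to phases goes back to Ref. [10].

Filling is also known to constrain the Hall conductance in two dimensions [11] and certain bosonic phases in three [12]. Reference [13] finds axion angle $\pi$ in filling-enforced band insulators of a different symmetry group, and asks whether filling always fixes the angle there. We prove such a rule for our group.

## II. Antiferromagnetic TI

Let $\mathcal T$ denote time reversal, with $\mathcal T^2=-1$. Suppose a band insulator commutes with $S=\mathcal TT_{1/2}$, where $T_{1/2}$ translates by half a lattice vector. Its Chern numbers then vanish, and its axion angle

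$$
\theta=\frac1{4\pi}\int_{\rm BZ}\mathrm{tr}\Big(A\wedge dA-\frac{2i}{3}A\wedge A\wedge A\Big)\pmod{2\pi} \tag{1}
$$

is $0$ or $\pi$. Here $A$ is the Berry connection of the filled bands. The AFTI is the case $\theta=\pi$ [6]. If inversion is also a symmetry, then [14]

$$
\frac\theta\pi\equiv\frac12\sum_{\mathbf k}n_o(\mathbf k)\pmod 2, \tag{2}
$$

where $n_o$ counts the filled odd-parity states and the sum runs over the eight inversion-invariant momenta.

Consider any static Hamiltonian $p^2/2m+V(\mathbf r)$, with $V$ a Hermitian matrix on the internal states. We count one standing wave for each pair of nonzero wave vectors $\pm\mathbf G$ in $V$.

With one internal state, $V$ is real. The filled bands then have a smooth periodic frame with $u_{-\mathbf k}=u_{\mathbf k}^*$ [15]. In that frame the integrand of Eq. (1) is odd in $\mathbf k$, so $\theta=0$.

With at most two waves, $V$ is independent of some Cartesian coordinate. Motion along it is free, so the spectrum is a half line and has no gap.

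Thus **an AFTI requires at least two states and three waves**. We now show that these suffice.

### A. Optical lattice

Our Hamiltonian is

$$
H=\frac{p^2}{2m}+B\sum_{j=1}^3\sigma_j\cos x_j,\qquad x_j=\mathbf G_j\cdot\mathbf r,\qquad
\mathbf G_j=g\Big(\sqrt{\tfrac23}\,\hat{\mathbf n}_j+\tfrac{\epsilon}{\sqrt3}\,\hat{\mathbf z}\Big). \tag{3}
$$

The $\hat{\mathbf n}_j$ are unit vectors at $120^\circ$ in the $xy$ plane, and $\epsilon>0$ is the tilt. The depth is measured by $\eta=(\hbar^2g^2/2mB)^{1/2}$, which is small in a deep lattice.

The Zeeman field is strongest where all $x_j\in\pi\mathbb Z$. These points are the wells, and there are eight in the unit cell $0\le x_j<2\pi$. They form triangular layers at $\delta\in\pi\mathbb Z$, where

$$
\delta=x_1+x_2+x_3=\sqrt3\,\epsilon gz .
$$

A small tilt therefore separates the layers widely.

Let $\tau_j$ shift $x_j$ by $\pi$. The lattice translations are $\tau_j^2$. Since $\tau_j$ reverses only the $j$th component of the field, $H$ also commutes with

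$$
S=\mathcal T\tau_1\tau_2\tau_3,\qquad
U_1=\sigma_1\tau_2\tau_3^{-1},\quad U_2=\sigma_2\tau_3\tau_1^{-1},\quad U_3=\sigma_3\tau_1\tau_2^{-1}. \tag{4}
$$

The $U_j$ anticommute with one another and translate along the three bonds of a layer. Together with $S$ and the $\tau_j^2$, they carry any well to any other.

There are two further symmetries. One is inversion $I:\mathbf r\to-\mathbf r$. The other is a threefold rotation of space and spin that permutes the index $j$ cyclically.

**Result 1.** *There is an $\epsilon_0>0$ such that, for each $0<\epsilon\le\epsilon_0$ and all sufficiently small $\eta$, the Hamiltonian (3) has a full gap between its fourth and fifth bands. As $\eta\to0$,*

$$
\Delta=(2\sqrt3+o(1))\,|t|,\qquad \eta\ln\frac{|t|}{B}\to-d_*,\qquad
d_*=2\int_0^{\pi/2}\!\sqrt{2\Big(\sqrt3-\sqrt{1+2\cos^2u}\Big)}\,du, \tag{5}
$$

*where $t$ is the tunneling amplitude within a layer. The insulator with four atoms per cell is an AFTI.*

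We establish the gap in Sec. II B, where we also show that the eight lowest states at $\mathbf k=0$ all have the same parity. Given these facts, the invariant follows from symmetry.

At an inversion-invariant momentum, $\tau_j^2=s_j=\pm1$. Since $I\tau_jI=\tau_j^{-1}$, we have

$$
IU_1I=s_2s_3U_1\ \ \text{(and cyclically)},\qquad ISI=s_1s_2s_3S .
$$

At the six momenta where the $s_j$ are not all equal, some $U_j$ exchanges even and odd states. At the momentum where all $s_j=-1$, the operator $S$ does so. Each of these seven momenta therefore has $n_o=2$. At $\mathbf k=0$, $n_o$ is $0$ or $4$. The total is $14$ or $18$, and Eq. (2) gives $\theta=\pi$.

The phase requires no fine tuning. Replace the potential in Eq. (3) by

$$
\sum_{j=1}^3\mathrm{Re}\big(\mathbf B_je^{i\mathbf G_j\cdot\mathbf r}\big)\cdot\boldsymbol\sigma ,
$$

with arbitrary complex vectors $\mathbf B_j$ and linearly independent $\mathbf G_j$. Every such lattice has the exact symmetry $S$.

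In the coordinates $x_j$, the Bloch resolvents depend continuously on these parameters, uniformly in $\mathbf k$. The gap and the quantized value $\theta=\pi$ therefore persist on an open set of amplitudes, spin directions and wave vectors. A phase change $\mathbf B_j\to e^{i\varphi_j}\mathbf B_j$ of any size is just the translation $x_j\to x_j+\varphi_j$.

### B. Tight-binding model

Set $B=g=1$ and add the constant $\sqrt3$ to $H$. Appendices A and B construct a state $\psi_0$ localized in the well at the origin, with an associated energy $E$. It is an eigenvector of inversion and of the threefold rotation. Let $\psi_v$ be its symmetry images in the other wells. For $\epsilon\le\epsilon_0$ and small $\eta$, the appendices prove three statements.

(a) At each $\mathbf k$, the spectral projections of the eight Bloch sums of the $\psi_v$ form a basis for the eight lowest bands.

(b) The energies of these bands, measured from $E$, are the eigenvalues of the matrix $\langle\psi_v|H-E|\psi_{v'}\rangle$ restricted to nearest neighbors within a layer. The error is $O(e^{-d'/\eta})$ with $d'>d_*$, uniformly in $\mathbf k$.

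(c) The amplitude $t=\langle U_3\psi_0|H-E|\psi_0\rangle$ satisfies, for some $c,N>0$,

$$
c\,\eta^{1/2}e^{-d_*/\eta}\le|t|\le\eta^{-N}e^{-d_*/\eta}.
$$

The lower bound in (c) is essential. It excludes destructive interference of the spinor tunneling, and it makes the error in (b) of order $o(|t|)$.

Symmetry fixes the rest of the model. The rotation equates the three amplitudes $\langle U_j\psi_0|H-E|\psi_0\rangle$. Inversion equates each with the amplitude for $U_j^{-1}$, which is its complex conjugate. All six are thus equal to one real number $t$.

Label the orbitals of the layer $\delta=0$ as $w\psi_0$, where $w$ is a product of the $U_j^{\pm1}$. Define hopping operators $R_j:w\psi_0\mapsto wU_j\psi_0$. The layer Hamiltonian is

$$
h=t\sum_{j=1}^3\big(R_j+R_j^\dagger\big). \tag{6}
$$

The $R_j$ anticommute. Each $R_j^2$ is a lattice translation, with eigenvalue $e^{2i\kappa_j}$, where $\kappa_1+\kappa_2+\kappa_3=0$. Hence $h^2=4t^2\sum_j\cos^2\kappa_j$. On the four wells of a layer's cell, $h$ is traceless, so its eigenvalues are

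$$
\pm2|t|\sqrt{\cos^2\kappa_1+\cos^2\kappa_2+\cos^2\kappa_3}, \tag{7}
$$

each occurring twice. The cell contains one more layer, related to the first by $S$, with the same spectrum.

The identity

$$
4\sum_j\cos^2\kappa_j=3+\big|1+e^{2i\kappa_1}+e^{-2i\kappa_2}\big|^2
$$

shows that the sum under the root ranges over $[3/4,3]$. Up to $o(|t|)$, four bands therefore lie in $E+[-2\sqrt3,-\sqrt3]\,|t|$ and four in $E+[\sqrt3,2\sqrt3]\,|t|$. This proves Eq. (5).

Finally, $I\psi_v$ is a lattice translate of $\psi_v$, multiplied by the parity of $\psi_0$. All eight Bloch sums at $\mathbf k=0$ thus have that parity, and by (a) so do the eight lowest states. This completes the proof of Result 1.

The gap is twice the width of the filled bands. In the tight-binding model of Ref. [5] this ratio is at most one, because its upper band takes the values $2|t|$ and $6|t|$ for every choice of the spin-dependent hopping.

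### C. Filling and the axion angle

The topological conclusion extends beyond deep lattices.

**Result 2.** *Let a Bloch Hamiltonian commute with the translations $\tau_j^2$ and the operators (4). If its lowest $n$ bands are separated from the rest at every $\mathbf k$, then $n$ is a multiple of four and*

$$
\theta=\frac{\pi n}{4}\pmod{2\pi}. \tag{8}
$$

This covers Eq. (3) with arbitrary independent $\mathbf G_j$ and three unequal amplitudes, at any depth. Inversion symmetry is not assumed. We prove it by showing that $\theta$ depends only on $n$, and then using Result 1.

*Factoring the filled bands.* Write Bloch states as $e^{i\sum_jk_jx_j}u$, with $u$ periodic. On $u$, the operator $U_1$ acts as a phase times $\Gamma_1=\sigma_1\tau_2\tau_3$, and similarly for $U_2$ and $U_3$.

The $\Gamma_j$ are independent of $\mathbf k$ and obey the Pauli algebra. The space of periodic spinors therefore factors as $\mathbb C^2\otimes\mathcal H'$, with the $\Gamma_j$ acting on the first factor. The filled space is $\mathbb C^2\otimes\mathcal F_{\mathbf k}$, where $\dim\mathcal F_{\mathbf k}=n/2$.

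Raising $k_j$ by one multiplies $u$ by $e^{-ix_j}$. This commutes with $\Gamma_j$ and anticommutes with the other two, so $e^{-ix_j}=\Gamma_j\otimes\Lambda_j$ for a unitary $\Lambda_j$.

The operator $\mathcal T\tau_1\tau_2\tau_3$ reverses every $\Gamma_j$ and sends $e^{-ix_j}$ to $-e^{ix_j}$. It is therefore spin-1/2 time reversal on the first factor times an antiunitary $S'$ on the second. Altogether,

$$
\mathcal F_{\mathbf k+\mathbf e_j}=\Lambda_j\mathcal F_{\mathbf k},\quad
\Lambda_j\Lambda_l=-\Lambda_l\Lambda_j\ (j\ne l),\quad
S'\mathcal F_{\mathbf k}=\mathcal F_{-\mathbf k},\quad
S'\Lambda_jS'^{-1}=\Lambda_j^{-1}. \tag{9}
$$

*Allowed fillings.* The Berry flux of $\mathcal F$ through a face of the Brillouin zone is half that of the filled bands, so it vanishes. By Stokes' theorem, its exponential is the holonomy of $\det\mathcal F$ around the face. Opposite edges are related by $\Lambda_j$ and $\Lambda_l$, so this holonomy is the determinant of their commutator, $(-1)^{n/2}$. Hence $n/2$ is even.

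*Comparing two insulators.* Take two such insulators with the same $n$, described by $\mathcal F^{(1)}$ and $\mathcal F^{(2)}$. The signs in Eq. (9) cancel for maps between them. Unitary maps $\mathcal F^{(1)}_{\mathbf k}\to\mathcal F^{(2)}_{\mathbf k}$ thus form an ordinary bundle over the Brillouin torus, with fiber $U(n/2)$.

Since $\pi_2(U(n/2))=0$, the only obstruction to a global section is the difference of the Berry fluxes, which is zero. Choose a smooth section $f$.

Let $a$ be the Berry connection of $\mathcal F^{(2)}$, pulled back by $f$, minus that of $\mathcal F^{(1)}$. Let $\Omega$ be the curvature of $A^{(1)}+sa$ on $[0,1]\times{\rm BZ}$, and define the real number

$$
\vartheta(f)=\frac1{4\pi}\int_{[0,1]\times{\rm BZ}}\mathrm{tr}\,\Omega\wedge\Omega .
$$

The map $1\otimes f$ identifies the two sets of filled bands. Stokes' theorem gives

$$
\theta^{(2)}-\theta^{(1)}=2\vartheta(f)\pmod{2\pi}, \tag{10}
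$$

where the factor of two is the trace over $\mathbb C^2$.

*Using the antiunitary symmetry.* By Eq. (9), $\tilde f_{\mathbf k}=S'^{-1}f_{-\mathbf k}S'$ is another global section. Complex conjugation preserves $\mathrm{tr}\,\Omega\wedge\Omega$, whereas $\mathbf k\to-\mathbf k$ reverses orientation. Therefore

$$
\vartheta(\tilde f)=-\vartheta(f),\qquad \mathrm{tr}\,\tilde a_j(\mathbf k)=\mathrm{tr}\,a_j(-\mathbf k). \tag{11}
$$

The two sections differ by the gauge transformation $q=f^{-1}\tilde f$, and $\mathrm{tr}(\tilde a-a)$ is the gradient of the phase of $\det q$, up to sign. Averaging the second relation in Eq. (11) over the zone shows that $\det q$ has no winding in any direction.

We can therefore deform $q$ to have determinant one. Since $SU(n/2)$ is connected and has $\pi_1=\pi_2=0$, we can deform it further to equal the identity outside a ball.

Such deformations leave $\vartheta(fq)$ unchanged, and a gauge transformation supported in a ball changes $\vartheta$ by $2\pi$ times its integer degree. Hence

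$$
2\vartheta(f)=\vartheta(f)-\vartheta(\tilde f)\in2\pi\mathbb Z ,
$$

and Eq. (10) gives $\theta^{(1)}=\theta^{(2)}$.

Now take the second insulator to be the direct sum of $n/4$ copies of the one in Result 1. The angle is additive, which proves Eq. (8).

## III. Realization and response in ultracold gases

Each term of Eq. (3) can be produced by the vector light shift, which acts as a Zeeman field proportional to $i\mathbf E^*\times\mathbf E$ [4]. Two running waves with orthogonal linear polarizations $\mathbf e,\mathbf e'$ have uniform total intensity. They produce a sinusoidal Zeeman field along $\hat{\mathbf s}=\mathbf e\times\mathbf e'$.

Any wave vector $\mathbf G$ and spin axis $\hat{\mathbf s}$ can be obtained this way. Choose $\mathbf e,\mathbf e'\perp\hat{\mathbf s}$ so that the part of $\mathbf G$ perpendicular to $\hat{\mathbf s}$ equals $\beta(\mathbf e'-\mathbf e)$. Give the beams the wave vectors

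$$
\mathbf q=\tfrac12(\mathbf G\cdot\hat{\mathbf s})\hat{\mathbf s}+\beta\mathbf e',\qquad
\mathbf q'=-\tfrac12(\mathbf G\cdot\hat{\mathbf s})\hat{\mathbf s}+\beta\mathbf e .
$$

Then $\mathbf q\perp\mathbf e$, $\mathbf q'\perp\mathbf e'$, $|\mathbf q|=|\mathbf q'|$ and $\mathbf q-\mathbf q'=\mathbf G$.

Take three orthogonal spin axes permuted by the same rotation as the $\mathbf G_j$. The three pairs then have a common wavelength, apart from small detunings that average out interference between pairs. Imperfectly orthogonal polarizations add a weak scalar wave. This breaks $S$, but it leaves the gap open and changes $\theta$ only continuously.

Both results also hold for any half-integer spin $F$, provided tensor light shifts are negligible. Replace $\sigma_j$ by $F_j/F$ in Eq. (3) and by $-ie^{i\pi F_j}$ in Eq. (4). The latter matrices obey the Pauli algebra and are odd under $\mathcal T$, and the lowest Zeeman level remains nondegenerate. The proofs then go through unchanged, so there is no need to isolate two states from a hyperfine manifold.

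In the terminology of Ref. [6], surfaces parallel to $\hat{\mathbf z}$ are antiferromagnetic, while those parallel to the layers are ferromagnetic. The quantized orbital response $m/h$ discussed in Ref. [5] follows from $\theta=\pi$, and applies here under the same conditions on the surfaces. Result 2 supplies a further diagnostic. Within band theory, an incompressible plateau at half an atom per well identifies the AFTI by itself.

Our results concern noninteracting atoms. We have not estimated $\epsilon_0$ or the smallest depth at which the gap opens, and in the regime of the proof the gap is set by tunneling. We also do not claim the flat surface band of Ref. [5]. Choosing experimental parameters will require a band calculation, but by Result 2 that calculation need only find a gap above the fourth band.

## Appendix A: Tunneling paths

In the units of Sec. II B,

$$
H=-\eta^2\nabla^2+\mathcal V,\qquad \mathcal V=\sqrt3+\mathbf b\cdot\boldsymbol\sigma,\qquad b_j=\cos x_j .
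$$

The lower eigenvalue of $\mathcal V$ is $W=\sqrt3-|\mathbf b|$. It vanishes only at the wells, where its minima are nondegenerate.

Define the Agmon distance $d(\mathbf r,\mathbf r')=\inf\int\sqrt W\,|d\mathbf r|$, and write $d(\mathbf r)=d(0,\mathbf r)$. Its balls are compact, and minimal paths exist. Around the origin take the hexagonal prism

$$
\mathcal P=\{|x_i-x_j|\le\pi\ \text{for all }i,j,\quad|\delta|\le\delta_0\}.
$$

*We claim that for small $\delta_0$, and then small $\epsilon$, every path from the origin to $\partial\mathcal P$ has length at least $d_*/2$. Equality holds only for the six straight half-bonds.*

It suffices to follow a path until it first meets $\partial\mathcal P$. Put $u=(x_1-x_2)/2$ and $w=(x_1+x_2)/2$. Then

$$
|\nabla u|^2=\tfrac12,\qquad|\nabla\delta|^2=3\epsilon^2,\qquad\nabla u\cdot\nabla\delta=0 .
$$

In $\mathcal P$ we have $|u|\le\pi/2$ and $|3w-\delta|\le\pi-|u|$. Moreover,

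$$
3-|\mathbf b|^2=2\sin^2u+Q,\qquad Q=2\cos2u\,\sin^2w+\sin^2(\delta-2w).
$$

The positive constants $c,C$ in this appendix are independent of $\epsilon$, and of $\delta_0$ once it is small.

At $\delta=0$, $Q=2\sin^2w\,(\cos2u+2\cos^2w)$. The last factor is positive on the closed hexagon. It is at least $1/2$ for $|u|\le\pi/4$, and for larger $|u|$ we have $|w|<\pi/4$, so $2\cos^2w>1$. Thus $Q|_{\delta=0}\ge cw^2$ on a neighborhood of the hexagon.

Since $Q-Q|_{\delta=0}=\sin\delta\,\sin(\delta-4w)$, it follows that $Q\ge cw^2-C\delta^2$ throughout $\mathcal P$, after adjusting constants. For $|u|\le\pi/8$ we have the stronger bound

$$
Q\ge\sqrt2\sin^2w+\sin^2(\delta-2w)\ge c(w^2+\delta^2).
$$

Let $W_0(u)=\sqrt3-\sqrt{1+2\cos^2u}$ be the potential along the bond $w=\delta=0$. The difference $W-W_0$ equals $Q$ divided by a number in $[1,2\sqrt3]$. Combining the two bounds on $Q$ gives

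$$
W\ge W_0(u)+c(w^2+\delta^2)-Cu^2\delta^2\quad\text{in }\mathcal P. \tag{A1}
$$

With this $C$, define

$$
f=\int_0^{|u|}\sqrt{2W_0(u')}\,du'+2C(3-u^2)\delta^2 .
$$

Using $\sqrt{2W_0}\ge|u|/2$, we find

$$
|\nabla f|^2\le W_0-2Cu^2\delta^2+8C^2u^2\delta^4+432C^2\epsilon^2\delta^2 .
$$

Choose $8C\delta_0^2\le1$ and $432C^2\epsilon^2\le c/2$. Then Eq. (A1) implies

$$
|\nabla f|^2\le W-\tfrac c2(w^2+\delta^2). \tag{A2}
$$

Now $f(0)=0$, and $f\ge d_*/2$ on the faces $|u|=\pi/2$. A path to either face thus has length at least $d_*/2$. By Eq. (A2), equality requires it to run monotonically along $w=\delta=0$. The rotation symmetry handles the other side faces.

Finally, $W\ge c\delta^2$ in $\mathcal P$. A path to the top or bottom therefore has length at least $\sqrt c\,\delta_0^2/(2\sqrt3\,\epsilon)$, which exceeds $d_*/2$ for small $\epsilon$. This proves the claim and fixes $\epsilon_0$.

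The prisms around different wells have disjoint interiors. Distinct wells are consequently at distance at least $d_*$. Equality occurs only for nearest neighbors in a layer, whose unique minimal path is the straight bond. On the plane bisecting a bond from the origin, $d\ge d_*/2$, with equality only at the midpoint.

## Appendix B: Tunneling amplitude

We follow the method of Helffer and Sjöstrand [16,17]. Vector-valued versions appear in Ref. [18]; we give the steps needed for our matrix potential. Here $\epsilon$ is fixed, and $X\lesssim Y$ means $X\le\eta^{-N}Y$ for some $N$ and all small $\eta$.

### 1. A single well

Restrict $H$ to $\mathcal D=\{d<3d_*/4\}$ with Dirichlet conditions. This region contains one well, and $W\ge cd$ on it.

Near a well, a smooth spin rotation diagonalizes $\mathcal V$, with entries $W$ and $W+2|\mathbf b|$. It changes the kinetic form by at most a factor $1\pm\sqrt\eta$ and an additive $O(\eta^{3/2})$. Away from the wells we use $\mathcal V\ge W$.

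The scalar harmonic approximation, with localization on the scale $\eta^{2/5}$ [19], therefore applies. The Dirichlet ground state $\phi$ is simple, with energy $E=\eta E_1+o(\eta)$ and a gap of order $\eta$. For some $c>0$, each Bloch Hamiltonian has at most eight eigenvalues below $E+c\eta$.

We need one weighted estimate. Let $p$ be Lipschitz, with $0\le p\le d$ and $|\nabla p|^2\le W$. For $\zeta$ in the Dirichlet domain,

$$
\|e^{p/\eta}\zeta\|+\|e^{p/\eta}\nabla\zeta\|\lesssim\|\zeta\|+\|e^{p/\eta}(H-E)\zeta\|. \tag{B1}
$$

To prove it, put $\Phi=p-K\eta\ln\max(1,p/K\eta)$ and $Z=e^{\Phi/\eta}\zeta$. Integration by parts and $\mathcal V\ge W$ give

$$
\eta^2\|\nabla Z\|^2+\int\big(W-|\nabla\Phi|^2-E\big)|Z|^2\le\|Z\|\,\|e^{\Phi/\eta}(H-E)\zeta\| .
$$

Where $p>K\eta$, we have $W-|\nabla\Phi|^2\ge K\eta W/p\ge cK\eta$, which exceeds $E+\eta$ for a large constant $K$. Elsewhere $W-|\nabla\Phi|^2\ge0$ and $|Z|\le e^K|\zeta|$. Since $0\le p-\Phi=O(\eta\ln(1/\eta))$, Eq. (B1) follows.

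Interior elliptic estimates on balls of radius $\eta$ convert such bounds into pointwise ones, at the cost of powers of $\eta$. Taking $p=d$ gives $|\phi|+|\nabla\phi|\lesssim e^{-d/\eta}$ on compact subsets of $\mathcal D$.

### 2. Reduction to eight bands

Let $\psi_0=\chi\phi$, where $\chi$ is a smooth cutoff supported in $\mathcal D$ and equal to one for $d\le2d_*/3$. Choose $\chi$ invariant under inversion and the threefold rotation. Since $\phi$ is simple, $\psi_0$ is an eigenvector of both.

The residual $\rho_0=(H-E)\psi_0$ is supported where $d\ge2d_*/3$. The decay bound and the triangle inequality give

$$
\|\rho_0\|^2,\ \ |\langle\psi_0|\rho_0\rangle|,\ \ 1-\|\psi_0\|^2\ \lesssim\ e^{-4d_*/3\eta},
$$

$$
|\langle\psi_v|\psi_0\rangle|,\ \ |\langle\psi_v|\rho_0\rangle|\ \lesssim\ e^{-d(v)/\eta}\qquad(v\ne0). \tag{B2}
$$

Only a fixed finite number of the $\psi_v$ overlap $\psi_0$, so corresponding bounds hold for Bloch sums, uniformly in $\mathbf k$.

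Let $P$ project onto energies below $E+c\eta$. For each Bloch sum $\Psi$ with residual $\rho$, we have $\|(1-P)\Psi\|\le\|\rho\|/c\eta$. The eight vectors $P\Psi$ are thus nearly orthonormal. As the rank of $P$ is at most eight, this proves (a).

Replacing $\Psi$ by $P\Psi$ changes matrix elements of $H-E$ by $O(\|\rho\|^2/\eta)$. Orthonormalizing changes them by $\lesssim e^{-2d_*/\eta}$. By Appendix A, all off-diagonal terms except nearest neighbors within a layer have $d(v)>d_*$. This proves (b), and Eq. (B2) gives the upper bound in (c).

### 3. The wave function under the barrier

Let $\gamma$ be the segment from the origin to the midpoint $\mathbf m$ of the bond generated by $U_3$. It is an initial part of a unique minimal path, and $|\mathbf b|\ge1$ along it, so $W$ is smooth nearby. We use two standard scalar facts [16,17].

- The function $d$ is smooth and satisfies $|\nabla d|^2=W$ on a neighborhood of $\gamma$. This neighborhood can be chosen to contract to the well under the flow of $-\nabla d$.
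- On it, $(2\nabla d\cdot\nabla+\mu)\alpha=\nu$ has a smooth solution with any prescribed $\alpha(0)$, provided the smooth functions $\mu,\nu$ vanish at the well.

Seek a formal solution $e^{-d/\eta}\sum_l\eta^la_l$ with energy $\sum_{l\ge1}\eta^lE_l$. Its coefficients must satisfy

$$
(\mathcal V-W)a_{l+1}+(2\nabla d\cdot\nabla+\nabla^2d-E_1)a_l=\nabla^2a_{l-1}+\sum_{j=2}^{l+1}E_ja_{l+1-j},
$$

where $a_l=0$ for $l<0$. Let $\xi$ be a smooth normalized lower eigenspinor of $\mathcal V$. The equation for $l=-1$ gives $a_0=\alpha_0\xi$.

At each later order, the component perpendicular to $\xi$ determines the perpendicular part of $a_{l+1}$, since $\mathcal V-W$ is invertible there. The parallel component is a scalar transport equation for $\xi^\dagger a_l$, with

$$
\mu=\nabla^2d-E_1+2\xi^\dagger(\nabla d\cdot\nabla)\xi .
$$

This vanishes at the well because $E_1=\nabla^2d(0)$. For $l\ge1$, we choose $E_{l+1}$ to make the source vanish there too. The function $\alpha_0$ solves a homogeneous equation with $\alpha_0(0)=1$, so it is nowhere zero.

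Sum the series asymptotically, multiply by a cutoff equal to one near $\gamma$, and normalize to obtain $\tilde\phi$. Its residual is $O(\eta^\infty)$. The Dirichlet gap then implies that its energy agrees with $E$ to all orders, and that $\|\phi-\tilde\phi\|=O(\eta^\infty)$ for a suitable phase of $\phi$.

To make this approximation valid under the barrier, let $Y$ be the support of the cutoff's gradient, and set

$$
p(\mathbf r)=\min\Big\{d(\mathbf r),\ \min_{\mathbf y\in Y}\big[d(\mathbf y)-c+d(\mathbf y,\mathbf r)\big]\Big\}.
$$

No minimal path from the origin to a point of $\gamma$ meets $Y$. For small $c>0$, compactness therefore gives $p\ge0$ everywhere and $p=d$ near $\gamma$, while $p\le d-c$ on $Y$.

It follows that $e^{p/\eta}(H-E)(\phi-\tilde\phi)=O(\eta^\infty)$. Equation (B1) now gives, near $\mathbf m$,

$$
\phi=\mathcal N\,[a_0+O(\eta)]\,e^{-d/\eta},\qquad
\eta\nabla\phi=-\mathcal N\,[a_0\nabla d+O(\eta)]\,e^{-d/\eta}, \tag{B3}
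$$

with $\mathcal N$ of exact order $\eta^{-3/4}$.

### 4. Lower bound on the hopping

Let $\psi_v=U_3\psi_0$, and let $\Sigma$ be the plane $u=\pi/2$, with normal $\hat{\mathbf n}$ pointing toward $v$. Reflection in $\Sigma$ preserves $W$. On either side of it, the well on that side is therefore at least as near as the other in the distance $d$.

Split $t=\langle\psi_v|\rho_0\rangle$ into the two half-spaces, and apply Green's formula on the side containing $v$. In each remaining volume integral, both wells are at distance at least $2d_*/3$ from the support of the integrand. Thus

$$
t=\eta^2\int_\Sigma\big(\psi_v^\dagger\,\partial_n\psi_0-\partial_n\psi_v^\dagger\,\psi_0\big)+O\big(\eta^{-N}e^{-4d_*/3\eta}\big). \tag{B4}
$$

By Appendix A, the part of $\Sigma$ outside any fixed neighborhood of $\mathbf m$ contributes exponentially less than $e^{-d_*/\eta}$.

Near $\mathbf m$, inversion symmetry gives $\psi_v(\mathbf r)=\pm\sigma_3\phi(2\mathbf m-\mathbf r)$. Since $\mathbf b(\mathbf m)=(0,0,1)$, the spinor $a_0(\mathbf m)$ is an eigenvector of $\sigma_3$. By Eq. (B3), the integrand in Eq. (B4), including the factor $\eta^2$, equals

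$$
\eta\,\mathcal N^2\,[J(\mathbf r)+O(\eta)]\,e^{-2d(\mathbf r)/\eta},\qquad
J(\mathbf m)=\pm2\sqrt{W(\mathbf m)}\,|a_0(\mathbf m)|^2\ne0,
$$

with $J$ continuous.

On a small fixed disk around $\mathbf m$, the real part of $J$ has one sign and is bounded away from zero. Also $2d\le d_*+C|\mathbf r-\mathbf m|^2$ there, because the restriction of $d$ to $\Sigma$ is smooth and has a minimum at $\mathbf m$. Integrating over the disk gives

$$
|t|\ge c\,\eta^{1/2}e^{-d_*/\eta},
$$

which completes the proof of (c).

## References

1. A. Bermudez *et al.*, Phys. Rev. Lett. **105**, 190404 (2010).
2. B. Béri and N. R. Cooper, Phys. Rev. Lett. **107**, 145301 (2011).
3. S.-T. Wang, D.-L. Deng, and L.-M. Duan, Phys. Rev. Lett. **113**, 033002 (2014).
4. N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. **91**, 015005 (2019).
5. A. M. Essin and V. Gurarie, Phys. Rev. B **85**, 195116 (2012); arXiv:1112.6013.
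6. R. S. K. Mong, A. M. Essin, and J. E. Moore, Phys. Rev. B **81**, 245209 (2010).
7. N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011).
8. I. Martin and C. D. Batista, Phys. Rev. Lett. **101**, 156402 (2008).
9. S. Hayami, T. Misawa, Y. Yamaji, and Y. Motome, Phys. Rev. B **89**, 085124 (2014).
10. G. Grynberg *et al.*, Phys. Rev. Lett. **70**, 2249 (1993).
11. I. Dana, Y. Avron, and J. Zak, J. Phys. C **18**, L679 (1985); Y.-M. Lu, Y. Ran, and M. Oshikawa, Ann. Phys. **413**, 168060 (2020).
12. S. Jiang, M. Cheng, Y. Qi, and Y.-M. Lu, arXiv:1907.08596.
13. *Topological Invariants of a Filling-Enforced Quantum Band Insulator*, arXiv:2010.12053.
14. A. M. Turner, Y. Zhang, R. S. K. Mong, and A. Vishwanath, Phys. Rev. B **85**, 165120 (2012), Eq. (6).
15. D. Fiorenza, D. Monaco, and G. Panati, Ann. Henri Poincaré **17**, 63 (2016).
16. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
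17. M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chaps. 3 and 6.
18. A. Martinez, Ann. Inst. H. Poincaré Phys. Théor. **50**, 239 (1989); M. Klein and E. Rosenberger, arXiv:2005.13852.
19. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
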